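\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}\newtheorem{expl}[thm]{Example}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\dfun}{\mathcal{D}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\gr}[1]{\mathrm{Gr}_{#1}}
\newcommand{\frel}{\nrightarrow}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\clip}{\mathsf{clip}}

\begin{document}

\title[The Behavioural Distance to a Specification]{The Behavioural Distance to a Specification via Fuzzy Lax Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behavioural distances are intended to measure the margin by which a system meets or misses its specification. Their generic theory compares one state with another, whereas a specification typically has infinitely many models and imposes liveness conditions. We determine the distance from a state to the class of all models of a specification in the two-valued coalgebraic $\mu$-calculus. Our central result states that this distance is given exactly, on all systems, by a single formula of a quantitative Moss $\mu$-calculus: a nondeterministic parity automaton, read quantitatively, computes the distance to its own language. This holds for every set functor and every nonexpansive fuzzy lax extension that \emph{preserves images}, without assumptions on symmetry, discounting or branching degree. The Hausdorff, Kantorovich and simulation distances and their composites preserve images. The condition is necessary once systems may have outputs, and without it the distance to a fixed specification can be impossible even to approximate. We then reduce nested fixpoints of monotone nonexpansive piecewise affine maps to a single contraction in the supremum norm. By the recent polynomial-time algorithm for such contractions, the quantitative Moss $\mu$-calculus can be evaluated exactly in polynomial time for every polyhedral lax extension. In particular, the undiscounted bisimilarity distance of probabilistic automata is computable in polynomial time, and so is the Kantorovich distance from a Markov chain to a fixed formula of the probabilistic $\mu$-calculus.
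\end{abstract}

\maketitle

\section{Introduction}

On probabilistic, weighted or fuzzy systems, states are commonly compared by a \emph{behavioural distance} rather than by an equivalence~\cite{BW05,DCPP06,LFT11}. Universal coalgebra provides uniform definitions of such distances, in terms of functor liftings~\cite{BBKK18} or of \emph{fuzzy lax extensions}. Wild and Schr\"oder~\cite{WS22} have shown that every nonexpansive lax extension that satisfies a mild finiteness condition has a characteristic logic, a real-valued version of Moss' coalgebraic logic~\cite{Mos99}.

A principal motivation for this theory is verification up to a margin of error. A specification, however, is rarely a single state. More often it is a formula, with a class~$K$ of models, and the margin in question is
\begin{equation}\label{eq:dist}
  d(a,K)=\inf\{d(a,b)\mid b\in K\}.
\end{equation}
If~$a$ violates the specification, then this is the cost of repairing~$a$. If instead~$K$ consists of the incorrect systems, then it is the radius around~$a$ within which all systems are correct. The infimum ranges over systems of all shapes and sizes, so a Hennessy-Milner theorem for pairs of states provides neither a formula nor an algorithm for it.

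For instance, consider the Markov chain that tosses a fair coin forever, and the specification that every path shows heads infinitely often. Under the undiscounted Kantorovich distance, the chain is at distance~$1$ from every finite model of the specification, and yet~\eqref{eq:dist} is~$0$. We will read off the latter value from the expression $\mu x.\,\nu y.\,\frac12(x+y)$.

We solve the problem for \emph{regular} specifications, which include all formulae of the two-valued coalgebraic $\mu$-calculus~\cite{CKP11,FLV10}. A regular specification is given by a nondeterministic parity automaton. Its transitions can be read as quantitative Moss modalities, and its priorities as least and greatest fixpoints. Our main result (Theorem~\ref{thm:main}) says that, after unsatisfiable states have been removed, \emph{the value of the resulting formula is exactly the distance~\eqref{eq:dist}}. Besides nonexpansiveness, the only hypothesis is that the lax extension \emph{preserves images}. This holds for all Wasserstein extensions given by one modality and for the usual simulation distances, and it is stable under composition. We show that it characterizes the lax extensions for which the theorem holds on systems with outputs.

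The formula leads to a generic algorithm. Call a lax extension \emph{polyhedral} if its one-step distance is piecewise affine with short coefficients and can be evaluated in polynomial time. We show that for every such extension, the full quantitative Moss $\mu$-calculus can be evaluated \emph{exactly in polynomial time} (Theorem~\ref{thm:ptime}). This covers distances to specifications and, as a special case, distances between states. For the bisimilarity distance of probabilistic automata, earlier work gives membership in PPAD and policy iteration algorithms~\cite{BW14,BBL21}. The engine of our algorithm is the recent polynomial-time solution of contractions in the supremum norm due to OpenAI~\cite{Ope26,Fea26}, which we use as a black box. It applies directly to discounted distances between states; our contribution is a reduction that handles undiscounted and arbitrarily nested fixpoints. Finally, we exhibit a polyhedral lax extension that does not preserve images, and for which the distance to a fixed regular specification cannot be approximated by any algorithm.

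\paragraph*{Organization} Section~\ref{sec:prelim} fixes notation for lax extensions and nested fixpoints. Regular specifications, preservation of images, and the quantitative Moss $\mu$-calculus are introduced in Sections~\ref{sec:spec}--\ref{sec:logic}. The main theorem and its converse are proved in Section~\ref{sec:main}, and the algorithmic results in Section~\ref{sec:alg}.

\paragraph*{Related Work} For real-valued signals,~\eqref{eq:dist} underlies the robustness degree of Fainekos and Pappas~\cite{FP09}, whose quantitative semantics of temporal logic bounds it from below. Henzinger and Otop~\cite{HO13} call the problem \emph{model measuring}, and solve it for linear- and branching-time specifications and distances defined by weighted automata. Fahrenberg et al.~\cite{FKLT14} study modal and thorough refinement distances for greatest fixpoint specifications of labelled transition systems. Closest in spirit to our main theorem is work by Moyasari et al.~\cite{MBGK26}, who relate acceptance by tree automata up to a defect to a bisimulation distance on trees. We are not aware of a previous treatment for general functors and lax extensions, or for the Kantorovich distance and probabilistic fixpoint specifications. Generic quantitative Hennessy-Milner theorems~\cite{WS22,GHN23} concern pairs of states.

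Our automata are the disjunctive automata of Janin and Walukiewicz~\cite{JW95} in coalgebraic form~\cite{Ven06}, and the translation in Section~\ref{sec:spec} is the usual construction from satisfiability checking~\cite{FLV10}. The budget trees in Section~\ref{sec:main} resemble strategies in the fixpoint games of Baldan et al.~\cite{BKMP19}; we use them to build models of the specification.

The distance between states of Markov chains is computable in polynomial time by linear programming~\cite{CBW12}. Obtaining nested fixpoints as iterated limits of discounted ones goes back to de Alfaro, Henzinger and Majumdar~\cite{AHM03}, and encoding priorities by discounts of different orders to Gimbert and Zielonka~\cite{GZ07}. We need a version with single exponential error bounds, for maps that have exponentially many affine pieces and involve additive constants. Asadi et al.~\cite{ACIT26} have extended the method of~\cite{Ope26} in a different direction, to approximate the values of concurrent stochastic games.

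\section{Preliminaries}\label{sec:prelim}

\noindent We fix a set functor~$T$. A \emph{coalgebra} $(A,\alpha)$ consists of a set~$A$ of states and a map $\alpha\colon A\to TA$. States are \emph{behaviourally equivalent} if they can be identified by coalgebra morphisms. We write $\Pow$ and $\dfun$ for the powerset and discrete distribution functors, and $\Pow_\omega$, $\dfun_\omega$ for their finitary parts. Infima and suprema are taken in $[0,1]$, so $\inf\emptyset=1$. We put $x\oplus y=\min(x+y,1)$ and $x\ominus y=\max(x-y,0)$, and $\norm{-}$ denotes the supremum norm.

\paragraph*{Fuzzy Lax Extensions} The following material is from~\cite[Sections~3 and~4]{WS22}. A \emph{fuzzy relation} $R\colon X\frel Y$ is a map $X\times Y\to[0,1]$, with~$0$ read as `related'. Its converse is~$R^\circ$, and composition is given by $(R;S)(x,z)=\inf_y R(x,y)\oplus S(y,z)$. The \emph{graph} $\gr f$ of a map~$f$ has value~$0$ on the pairs $(x,f(x))$ and~$1$ elsewhere. A \emph{nonexpansive lax extension}~$L$ of~$T$ assigns to each $R\colon X\frel Y$ a fuzzy relation $LR\colon TX\frel TY$ such that
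\begin{align*}
 &\text{(L1)}\quad R\le S\Rightarrow LR\le LS, &&\text{(L3)}\quad L\gr f\le\gr{Tf}\text{ and }L(\gr f^\circ)\le\gr{Tf}^\circ,\\
 &\text{(L2)}\quad L(R;S)\le LR;LS, &&\text{(L4)}\quad \norm{LR-LS}\le\norm{R-S}.
\end{align*}
These axioms imply \emph{naturality}: $L(R\circ(f\times g))=LR\circ(Tf\times Tg)$. \emph{Throughout, $L$ is a nonexpansive lax extension of~$T$.}

An \emph{$L$-simulation} between coalgebras $(A,\alpha)$ and $(B,\beta)$ is a fuzzy relation $R\colon A\frel B$ such that $LR\circ(\alpha\times\beta)\le R$. \emph{Behavioural distance}~$d$ is the least $L$-simulation. It satisfies $d=Ld\circ(\alpha\times\beta)$ and the triangle inequality, but need not be symmetric. By~(L3), the graph of a coalgebra morphism and its converse are $L$-simulations, so~$d$ is invariant under behavioural equivalence.

\begin{expl}\label{ex:basic} The following are nonexpansive lax extensions.
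\begin{enumerate}
\item\label{it:w} Let~$T$ preserve weak pullbacks, and let~$\lambda$ be a unary fuzzy predicate lifting that is monotone, nonexpansive and subadditive, and preserves the zero function. The \emph{Wasserstein extension}~\cite[Section~6]{WS22} is
\[ W_\lambda R(s,t)=\inf\{\lambda(R)(w)\mid w\in T(X\times Y),\ T\pi_1(w)=s,\ T\pi_2(w)=t\}. \]
Expectation yields the Kantorovich extension~$W$ of~$\dfun$, suprema yield the Hausdorff extension~$H$ of~$\Pow$ or~$\Pow_\omega$, and upper expectation yields~$HW$ on convex sets of distributions.
\item\label{it:h} The one-sided Hausdorff extension $H^\leftarrow R(U,V)=\sup_{x\in U}\inf_{y\in V}R(x,y)$.
\item\label{it:l} For a hemimetric space $(M,d_M)$ of labels and $0<\kappa\le1$, the extensions of $M\times-$ that assign to $((m,x),(n,y))$ the value $d_M(m,n)\oplus\kappa R(x,y)$, or the value $\max(d_M(m,n),\kappa R(x,y))$. The \emph{undiscounted} case is $\kappa=1$.
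\item Composites $L'L$ of nonexpansive lax extensions. In this way one obtains the simulation distance of weighted transition systems~\cite{LFT11} for $T=\Pow_\omega(M\times-)$, the Kantorovich distance of labelled Markov chains~\cite{BW05,CBW12} for $T=M\times\dfun$, and the bisimilarity distance of probabilistic automata~\cite{DCPP06,BBL21} for $T=M\times\Pow_\omega\dfun$.
\end{enumerate}
\end{expl}

\paragraph*{Nested Fixpoints} Let~$P$ be a set with a \emph{priority} map $\Omega\colon P\to\{0,\dots,m\}$, put $P_k=\Omega^{-1}(k)$, and let $F\colon[0,1]^P\to[0,1]^P$ be monotone. For $Y\in[0,1]^P$ and $Z\in[0,1]^{P_k}$, let $Y[Z]$ be~$Y$ overwritten by~$Z$ on~$P_k$. We define $S_k(Y)\in[0,1]^P$, the result of solving the equations of priority at most~$k$ with the remaining variables set to~$Y$. Put $S_{-1}(Y)=Y$. For $k\ge0$, consider the monotone map
\begin{equation}\label{eq:G}
  G(Z)=F(S_{k-1}(Y[Z]))|_{P_k},
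\end{equation}
let~$Z^*$ be its least fixpoint if~$k$ is even and its greatest fixpoint if~$k$ is odd, and put $S_k(Y)=S_{k-1}(Y[Z^*])$. The \emph{nested fixpoint} $\fix\,F=S_m(Y)$ does not depend on~$Y$ and is a fixpoint of~$F$. Even priorities correspond to least fixpoints because~$0$ plays the role of truth. An infinite sequence of priorities is \emph{accepting} if the highest priority that occurs infinitely often is even.

\section{Regular Specifications}\label{sec:spec}

\noindent Our specifications are two-valued, and their meaning does not depend on~$L$.

\begin{defn}
An \emph{automaton} $(Q,\delta,\Omega)$ consists of a set~$Q$ of states, sets $\delta(q)\subseteq TQ$ for $q\in Q$, and a priority map $\Omega\colon Q\to\{0,\dots,m\}$. A \emph{run} consists of a set~$B$ of \emph{nodes}, a map $\rho\colon B\to Q$, and for each $b\in B$ a set $N_b\subseteq B$ and an element $u_b\in TN_b$, such that
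\begin{enumerate}
\item $T(\rho|_{N_b})(u_b)\in\delta(\rho(b))$ for all $b\in B$;
\item along every infinite \emph{path} $b_0b_1\dots$, where $b_{i+1}\in N_{b_i}$, the priorities $\Omega(\rho(b_i))$ form an accepting sequence.
\end{enumerate}
We regard a run as a coalgebra $(B,\beta)$, with $\beta(b)$ the image of~$u_b$ in~$TB$. The class $\Mod(q)$ consists of all states that are behaviourally equivalent to a node~$b$ of some run with $\rho(b)=q$. A class of this form with~$Q$ finite is \emph{regular}. The automaton is \emph{trim} if $\Mod(q)\ne\emptyset$ for all~$q$.
\end{defn}

\noindent Let $\iota\colon Q'\to Q$ be the inclusion of the states that occur in some run. Replacing~$Q$ by~$Q'$ and $\delta(q)$ by $(T\iota)^{-1}[\delta(q)]$ gives a trim automaton with the same runs. So every nonempty regular class is given by a finite trim automaton. Computing~$Q'$ is the usual emptiness problem: $Q'$ is the winning region of the parity game in which one player moves from~$q$ to a set $U\subseteq Q$ such that $\delta(q)$ meets the image of~$TU$, and the other player picks a state in~$U$.

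We recall why fixpoint formulae define regular classes. An \emph{alternating automaton} has a finite set~$V$ of states with priorities, an initial state~$v_0$, and sets $\Theta(v)\subseteq T\Pow V$. In position $(b,v)$ of its acceptance game on $(B,\beta)$, player~$\exists$ picks a marking $\sigma\colon B\to\Pow V$ such that $T\sigma(\beta(b))\in\Theta(v)$, and~$\forall$ picks a position $(c,v')$ with $v'\in\sigma(c)$. Infinite plays are won by~$\exists$ if they are accepting, and~$b$ is \emph{accepted} if~$\exists$ wins $(b,v_0)$. Every formula of the coalgebraic $\mu$-calculus, for any set of monotone two-valued predicate liftings, is invariant under behavioural equivalence and equivalent to such an automaton~\cite{FLV10}.

\begin{lem}\label{lem:nondet}
For every alternating automaton there is an automaton with $2^{|V|^{O(1)}}$ states and $|V|^{O(1)}$ priorities, and a state~$q_0$ of it, such that $\Mod(q_0)$ is the closure of the class of accepted states under behavioural equivalence.
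\end{lem}
\begin{proof}
Put $\Gamma=\Pow(V\times V)$. A \emph{thread} of $r_1r_2\ldots\in\Gamma^\omega$ is a sequence $v_0v_1\dots$ that starts in the initial state and satisfies $(v_{i-1},v_i)\in r_i$ for all $i\ge1$. Take a deterministic parity word automaton, within the stated bounds, for the words all of whose threads are accepting~\cite{Pit07}. Let~$J$ be its set of states and~$j_0$ its initial state. Put $Q=J\times\Pow V\times\Gamma$, with priorities taken from~$J$, and $q_0=(j_0,\{v_0\},\emptyset)$. For $q=(j,U,r')$ define $e_q\colon\Gamma\to Q$ by $e_q(r)=(j\cdot r,r[U],r)$, and put
\[ \delta(q)=\{Te_q(t)\mid t\in T\Gamma,\ T(r\mapsto r[v])(t)\in\Theta(v)\text{ for all }v\in U\}. \]

Consider a run. At a position $(b,v)$ with $\rho(b)=q=(j,U,r')$ and $v\in U$, let~$\exists$ mark $c\in N_b$ by $r[v]$ if $\rho(c)=e_q(r)$, and all other nodes by~$\emptyset$. This move is legal by the definition of~$\delta$, and leads to positions of the same form. An infinite play from a node with state~$q_0$ follows a path, which records an accepting computation of the word automaton, and is a thread of the word read. So nodes with state~$q_0$ are accepted.

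Conversely, let~$b_0$ be accepted in $(B,\beta)$, and let $(\sigma_{b,v})$ be a positional winning strategy~\cite{Zie98}. We generate a run on a subset of $B\times Q$, starting from $(b_0,q_0)$. For a node $(b,q)$ with $q=(j,U,r')$, put $g(c)=(c,e_q(r_c))$ where $r_c=\{(v,v')\mid v\in U,\ v'\in\sigma_{b,v}(c)\}$, and take $N_{(b,q)}=g[B]$ and $u_{(b,q)}=Tg(\beta(b))$. Threads along paths from $(b_0,q_0)$ are plays that follow the strategy, so all paths are accepting. The projection to~$B$ is a coalgebra morphism, so $b_0\in\Mod(q_0)$.
\end{proof}

\section{Preservation of Images}\label{sec:images}

\noindent For $R\colon X\frel Y$ and $f\colon Y\to Z$, the composite $(R;\gr f)(x,z)=\inf_{f(y)=z}R(x,y)$ is the image of~$R$ along~$f$. Our condition on~$L$ asks that it commute with this operation.

\begin{defn}
We say that~$L$ \emph{preserves images} if for all $R\colon X\frel Y$, all surjections $f\colon Y\to Z$, and all $s\in TX$, $t\in TZ$,
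\begin{equation}\label{eq:images}
  L(R;\gr f)(s,t)=\inf\{LR(s,u)\mid u\in TY,\ Tf(u)=t\}.
\end{equation}
\end{defn}

\noindent That is, $L(R;\gr f)=LR;\gr{Tf}$. The inequality `$\le$' always holds, by (L2) and~(L3).

\begin{lem}\label{lem:images}
The lax extensions in Items~\eqref{it:w}--\eqref{it:l} of Example~\ref{ex:basic} preserve images, and preservation of images is stable under composition.
\end{lem}
\begin{proof}
Given $\epsilon>0$, choose $g\colon X\times Z\to Y$ such that $f(g(x,z))=z$ and $R(x,g(x,z))\le(R;\gr f)(x,z)+\epsilon$.

For~$W_\lambda$, let $w\in T(X\times Z)$ have marginals~$s$ and~$t$, and put $u=Tg(w)$. Then $Tf(u)=t$, and $T\langle\pi_1,g\rangle(w)$ has marginals~$s$ and~$u$. As~$\lambda$ is natural, monotone and nonexpansive,
\[ W_\lambda R(s,u)\le\lambda(R\circ\langle\pi_1,g\rangle)(w)\le\lambda(R;\gr f)(w)+\epsilon. \]
For $H^\leftarrow$ and $s\subseteq X$, $t\subseteq Z$, take $u=g[s\times t]\cup h[t]$, where~$h$ is a section of~$f$. For labels, note that the maps $r\mapsto c\oplus\kappa r$ and $r\mapsto\max(c,\kappa r)$ preserve nonempty infima.

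Finally, let~$L$ and~$L'$ preserve images, where~$L'$ extends~$T'$. Since~$f$ has a section, $Tf$ is surjective, so $L'L(R;\gr f)=L'(LR;\gr{Tf})=L'LR;\gr{T'Tf}$.
\end{proof}

\section{The Quantitative Moss \texorpdfstring{$\mu$}{mu}-Calculus}\label{sec:logic}

\noindent We add fixpoints to the quantitative Moss logic of~\cite{WS22}. \emph{Terms} over a finite set~$Q$ of variables are given by
\[ \phi,\psi::=c\mid q\mid\phi\ominus c\mid\phi\oplus c\mid\phi\land\psi\mid\phi\lor\psi\mid\Delta_\Theta(\phi_i)_{i\in I}, \]
where $c\in\mathbb Q\cap[0,1]$, $q\in Q$, $I$ is a finite set, and $\Theta\subseteq TI$. Given a coalgebra $(A,\alpha)$ and a \emph{valuation} $X\colon A\frel Q$, a term denotes a map $\Sem\phi_X\colon A\to[0,1]$. Here, $\Sem q_X=X(-,q)$, the connectives $\land$ and $\lor$ denote minimum and maximum, and
\[ \Sem{\Delta_\Theta(\phi_i)_{i\in I}}_X(a)=\inf_{t\in\Theta}LR(\alpha(a),t)\qquad\text{where }R(a',i)=\Sem{\phi_i}_X(a'). \]
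By naturality, $\Delta_{\{t\}}$ is a Moss modality in the sense of~\cite{WS22}. Thus, $\Delta_\Theta$ is an infimum of Moss modalities, and is a mere abbreviation if~$\Theta$ is finite.

A \emph{formula} is a system of equations $q=\phi_q$, for $q\in Q$, with a priority map on~$Q$ and a distinguished variable. We give $(a,q)\in A\times Q$ the priority of~$q$, put $F(X)(a,q)=\Sem{\phi_q}_X(a)$, and define $\Sem q(a)=(\fix\,F)(a,q)$. Formulae are closed under the term constructors, by taking disjoint unions of systems and adding a variable.

\begin{lem}[Nonexpansiveness]\label{lem:nonexp}
Every formula~$\phi$ satisfies $\Sem\phi(a)\le d(a,b)+\Sem\phi(b)$.
\end{lem}
\begin{proof}
Call valuations $X$ on $(A,\alpha)$ and~$X'$ on $(B,\beta)$ \emph{related} if $X(a,q)\le d(a,b)+X'(b,q)$ for all $a,b,q$. By induction on terms,~$F$ preserves relatedness. In the modal case, $R\le d;R'$ implies
\[ LR(\alpha(a),t)\le Ld(\alpha(a),\beta(b))+LR'(\beta(b),t)=d(a,b)+LR'(\beta(b),t). \]
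Related pairs are closed under arbitrary pointwise suprema and infima. By transfinite iteration and induction on~$k$, each~$S_k$ therefore preserves relatedness.
\end{proof}

\noindent An automaton $(Q,\delta,\Omega)$ is read as the system $q=\Delta_{\delta(q)}(q')_{q'\in Q}$, that is, as the map
\begin{equation}\label{eq:F}
  F(X)(a,q)=\inf_{t\in\delta(q)}LX(\alpha(a),t).
\end{equation}
This defines $\Sem q$ also for infinite automata.

\section{Distances to Specifications as Fixpoints}\label{sec:main}

\noindent We now come to the main result.

\begin{thm}[Distance theorem]\label{thm:main}
Let~$L$ preserve images, and let $(Q,\delta,\Omega)$ be a trim automaton. Then for every $q\in Q$ and every state~$a$ of every coalgebra,
\[ \Sem q(a)=d(a,\Mod(q)). \]
\end{thm}

\noindent Trimness is needed: under a discount $\kappa<1$, a transition to an unsatisfiable state may cost only~$\kappa$. We fix $(A,\alpha)$, put $P=A\times Q$, let~$F$ be as in~\eqref{eq:F}, and prove the two inequalities separately.

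\paragraph{The lower bound} This half needs neither trimness nor preservation of images.

\begin{lem}\label{lem:lower}
For every node~$b$ of a run and every $a\in A$, we have $\Sem{\rho(b)}(a)\le d(a,b)$.
\end{lem}
\begin{proof}
Call a valuation~$X$ \emph{sound at}~$b$ if $X(a,\rho(b))\le d(a,b)$ for all~$a$. We first note:
\begin{equation}\label{eq:sound}
\text{if $X$ is sound at all nodes in $N_b$, then $F(X)$ is sound at $b$.}
\end{equation}
Indeed, by naturality and monotonicity,
\begin{align*}
F(X)(a,\rho(b))&\le L(X\circ(\id\times\rho|_{N_b}))(\alpha(a),u_b)\\
&\le L(d|_{A\times N_b})(\alpha(a),u_b)=Ld(\alpha(a),\beta(b))=d(a,b).
\end{align*}
A \emph{$k$-exit} of~$b$ is a node of priority greater than~$k$ that ends a finite path from~$b$, possibly of length~$0$, on which all earlier nodes have priority at most~$k$. We prove by induction on~$k$ that \emph{if~$Y$ is sound at all $k$-exits of~$b$, then $S_k(Y)$ is sound at~$b$}. For $k=m$ there are no exits, so this gives the lemma. For $k=-1$, the node~$b$ is its own exit.

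Let $k\ge0$, fix~$Y$, and let $G$ and~$Z^*$ be as in~\eqref{eq:G}. Let~$C$ be the set of nodes at all of whose $k$-exits~$Y$ is sound, and let~$C_k$ consist of the nodes in~$C$ of priority~$k$. Then $N_c\subseteq C$ for $c\in C_k$. Moreover, every $(k-1)$-exit of a node $b\in C$ is either a $k$-exit of~$b$ or belongs to~$C_k$. So the inductive hypothesis gives, for all~$Z$ and all $b\in C$:
\begin{equation}\label{eq:dagger}
\begin{gathered}
\text{if $Y[Z]$ is sound at the $(k-1)$-exits of $b$ that lie in $C_k$,}\\
\text{then $S_{k-1}(Y[Z])$ is sound at $b$.}
\end{gathered}
\end{equation}
It thus suffices to show that $Y[Z^*]$ is sound on~$C_k$.
\begin{itemize}
\item \emph{$k$ even:} Put $Z(a,q)=\inf\{d(a,c)\mid c\in C_k,\ \rho(c)=q\}$. Then $Y[Z]$ is sound on~$C_k$. By~\eqref{eq:dagger} and~\eqref{eq:sound}, so is $F(S_{k-1}(Y[Z]))$. This means that $G(Z)\le Z$, whence $Z^*\le Z$.
\item \emph{$k$ odd:} For $c,c'\in C_k$, write $c'\prec c$ if~$c'$ is a $(k-1)$-exit of a node in~$N_c$. An infinite descending chain would yield a path whose highest priority is~$k$ and occurs infinitely often, so~$\prec$ is well-founded. Suppose that $Y[Z^*]$ is sound at all $c'\prec c$. By~\eqref{eq:dagger}, $S_{k-1}(Y[Z^*])$ is sound on~$N_c$. By~\eqref{eq:sound} and $G(Z^*)=Z^*$, the valuation $Y[Z^*]$ is sound at~$c$.\qedhere
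\end{itemize}
\end{proof}

\paragraph{The upper bound} We have to construct a model close to~$a$. The difficulty is that one transition of the automaton may match a state~$q'$ with several successors of~$a$, and these need not be close to a common model of~$q'$. Preservation of images allows us to give each of them its own copy of~$q'$. For $v\colon P\to[0,1]$, define $v^\sharp\colon A\frel P$ by
\[ v^\sharp(a,(a',q))=v(a,q)\text{ if }a=a',\qquad v^\sharp(a,(a',q))=1\text{ otherwise}. \]
For $r,x\in[0,1]$, write $r\rhd x$ if $r>x$ or $r=1$.

\begin{lem}\label{lem:step}
Let $F(X)(a,q)<r\le1$. Then there are $u\in TP$ and $v\colon P\to[0,1]$ such that $v(p)\rhd X(p)$ for all $p\in P$ and
\begin{equation}\label{eq:move}
  T\pi_2(u)\in\delta(q),\qquad Lv^\sharp(\alpha(a),u)\le r.
\end{equation}
\end{lem}
\begin{proof}
Pick $t\in\delta(q)$ with $LX(\alpha(a),t)<r$. The map $\pi_2\colon P\to Q$ is surjective, and $X=X^\sharp;\gr{\pi_2}$. By~\eqref{eq:images}, there is~$u$ with $T\pi_2(u)=t$ and $\epsilon:=r-LX^\sharp(\alpha(a),u)>0$. Put $v=X\oplus\epsilon$ and apply~(L4).
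\end{proof}

\begin{defn}
A \emph{budget tree} is a tree whose nodes are labelled by pairs $(p,r)$ of a \emph{position} $p\in P$ and a \emph{budget} $r\in[0,1]$, subject to two conditions.
\begin{enumerate}
\item Every inner node, labelled $((a,q),r)$, is equipped with~$u$ and~$v$ satisfying~\eqref{eq:move}, and has one child labelled $(p,v(p))$ for each $p\in P$.
\item The priorities along every infinite branch form an accepting sequence.
\end{enumerate}
It is a \emph{$(k,Y)$-tree} if all inner nodes have priority at most~$k$, and every leaf $(p,r)$ satisfies either $r=1$, or $\Omega(p)>k$ and $r>Y(p)$.
\end{defn}

\begin{lem}\label{lem:tree}
If $r\rhd S_k(Y)(p)$, then there is a $(k,Y)$-tree with root $(p,r)$.
\end{lem}
\begin{proof}
We use induction on~$k$. For $k=-1$, take a single leaf. Let $k\ge0$, and let~$G$ and~$Z^*$ be as in~\eqref{eq:G}. Call a leaf \emph{open} if it has priority~$k$ and budget less than~$1$. In a $(k-1,Y[Z])$-tree, every open leaf $(p',r')$ satisfies $r'>Z(p')$, and all other leaves are admissible in a $(k,Y)$-tree.

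It suffices to treat the case $p\in P_k$, $r>Z^*(p)$. In general, we then take a $(k-1,Y[Z^*])$-tree with root $(p,r)$ and graft $(k,Y)$-trees onto its open leaves.

For any~$Z$, any $p\in P_k$ and any $r>G(Z)(p)$, we form a \emph{$Z$-block} with root $(p,r)$ as follows. We apply Lemma~\ref{lem:step} to $X=S_{k-1}(Y[Z])$, and graft a $(k-1,Y[Z])$-tree onto each of the resulting children, using the inductive hypothesis.
\begin{itemize}
\item \emph{$k$ even:} Since $G(Z^*)=Z^*$, there is a $Z^*$-block with root $(p,r)$, and each of its open leaves is again the root of a $Z^*$-block. Repeat this grafting~$\omega$ times. An infinite branch of the resulting tree either eventually stays in one $(k-1,Y[Z^*])$-tree, or passes through infinitely many roots of blocks, so that its highest recurring priority is~$k$. In both cases it is accepting.
\item \emph{$k$ odd:} For $p'\in P_k$, let $\bar Z(p')$ be the infimum of all~$r'$ such that some $(k,Y)$-tree has root $(p',r')$. The budget of the root can always be raised, so such a tree exists for every $r'>\bar Z(p')$. If $r'>G(\bar Z)(p')$, take a $\bar Z$-block with root $(p',r')$ and graft $(k,Y)$-trees onto its open leaves. Every infinite branch eventually stays in one of the grafted trees, so the result is a $(k,Y)$-tree. Hence $\bar Z\le G(\bar Z)$, and therefore $\bar Z\le Z^*$. In particular $r>\bar Z(p)$, as required.\qedhere
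\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives `$\le$'. For `$\ge$', let $\Sem q(a)<r<1$. By Lemma~\ref{lem:tree} with $k=m$, there is a budget tree with root $((a,q),r)$ all of whose leaves have budget~$1$. In particular, its root~$h_0$ is an inner node. By trimness, a disjoint union of runs gives a run~$B_0$ that contains a node~$c_{q'}$ with state~$q'$ for every $q'\in Q$.

We extend~$B_0$ by the inner nodes of the tree. Let~$h$ be an inner node with label $((a',q'),r')$ and data~$u,v$. Let~$j_h$ map $p\in P$ to the $p$-th child of~$h$ if that child is an inner node, and to $c_{\pi_2(p)}$ otherwise. Put
\[ \rho(h)=q',\qquad N_h=j_h[P],\qquad u_h=Tj_h(u). \]
Since $\rho\circ j_h=\pi_2$, the transition at~$h$ is legal by~\eqref{eq:move}. An infinite path either follows a branch of the tree or eventually stays in~$B_0$. So we have defined a run $(B,\beta)$.

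Define $R\colon A\frel B$ by $R(a',h)=r'$ if~$h$ is an inner node with a label of the form $((a',q'),r')$, and let all other values be~$1$. For~$h$ as above we have $R\circ(\id\times j_h)=v^\sharp$, because leaves have budget~$1$. By naturality and~\eqref{eq:move},
\[ LR(\alpha(a'),\beta(h))=Lv^\sharp(\alpha(a'),u)\le r'=R(a',h). \]
Thus~$R$ is an $L$-simulation, and $d(a,\Mod(q))\le d(a,h_0)\le r$.
\end{proof}

\begin{expl}
We return to the fair coin, with $T=\{\mathsf h,\mathsf t\}\times\dfun$ and the undiscounted Kantorovich distance. The specification is given by states $q_{\mathsf h}$ and $q_{\mathsf t}$ of priorities~$2$ and~$1$, with $\delta(q_l)=\{l\}\times\dfun Q$. Pairs with different labels have value~$1$. The values~$x$ and~$y$ of the two remaining pairs satisfy the outer least fixpoint equation $x=\frac12(x+y)$ and the inner greatest fixpoint equation $y=\frac12(x+y)$, so both are~$0$. Nearby models are obtained by forcing heads after ever longer blocks of tails. In a finite model, blocks of tails have bounded length. Its trace distribution is then singular to that of the coin, which forces distance~$1$~\cite{CBW12}.
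\end{expl}

\paragraph{Consequences} The first consequence is a Hennessy-Milner theorem for specifications. The supremum over formulae is attained, by a formula that does not depend on the system, and branching is unrestricted.

\begin{cor}\label{cor:hm}
Let~$L$ preserve images, and let~$K$ be regular, for example the class of models of a formula of the two-valued coalgebraic $\mu$-calculus. Then $d(-,K)$ is defined by a formula, and this formula is pointwise greatest among the formulae that vanish on~$K$.
\end{cor}
\begin{proof}
If~$K$ is empty, take the constant~$1$; otherwise apply Theorem~\ref{thm:main} to a finite trim automaton for~$K$. The second claim follows from Lemma~\ref{lem:nonexp}.
\end{proof}

\noindent Second, expressive completeness transfers from the two-valued to the quantitative setting.

\begin{cor}
Let~$L$ preserve images. Let~$f$ assign values in $[0,1]$ to the states of all coalgebras, such that $f(a)\le d(a,b)+f(b)$ for all $a,b$, and such that the class $K_c=\{b\mid f(b)\le c\}$ is regular for every rational~$c$. Then~$f$ is a uniform limit of formulae.
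\end{cor}
\begin{proof}
The function $f_n=\min_{0\le i\le n}d(-,K_{i/n})\oplus i/n$ is definable by Corollary~\ref{cor:hm}. The inequality assumed for~$f$ gives $f\le f_n$, and $i=\lceil nf(a)\rceil$ gives $f_n(a)\le f(a)+1/n$.
\end{proof}

\noindent The classes~$K_c$ are closed under behavioural equivalence. So on Kripke structures~\cite{JW96}, and for other functors that have a Janin-Walukiewicz theorem~\cite{ESV17}, it is enough that they be definable in monadic second-order logic.

\paragraph{Necessity} For a hemimetric space $(O,e)$ of \emph{outputs}, let $L+e$ be the extension of $T+O$ that acts as~$L$ on the first summand and as~$e$ on the second, and has value~$1$ across summands. It is again a nonexpansive lax extension.

\begin{thm}
The lax extension~$L$ preserves images if and only if, for every hemimetric space $(O,e)$, the conclusion of Theorem~\ref{thm:main} holds for $L+e$ and all trim automata.
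\end{thm}
\begin{proof}
If~$L$ preserves images, then clearly so does $L+e$. Conversely, let $R$, $f$, $s$, $t$ be as in~\eqref{eq:images}. If $Y=\emptyset$, then~$f$ is an identity and there is nothing to show, so pick $y_0\in Y$. On $O=X+Y$, define a hemimetric by $e(x,y)=R(x,y)$ for $x\in X$, $y\in Y$, with all other distances between distinct points equal to~$1$.

Take the coalgebra on $X+\{a_0\}$ in which~$a_0$ has transition~$s$ and each $x\in X$ outputs~$x$. Take the automaton on $Z+\{q_0\}$ with $\delta(q_0)=\{t\}$, $\delta(z)=f^{-1}(z)\subseteq O$, and all priorities~$0$. It is trim because~$f$ is surjective. We have $\Sem z(x)=(R;\gr f)(x,z)$, and hence $\Sem{q_0}(a_0)=L(R;\gr f)(s,t)$.

Let~$b$ be a node with state~$q_0$ in a run, so that $u_b\in TN_b$. Define $g\colon N_b\to Y$ by letting $g(c)$ be the output of~$c$ if $\rho(c)\in Z$, and~$y_0$ otherwise. Then $d(x,c)\ge R(x,g(c))$ in both cases, so $d(a_0,b)\ge LR(s,Tg(u_b))$. Moreover, $f\circ g$ is $\rho|_{N_b}$ followed by the retraction onto~$Z$ that sends~$q_0$ to $f(y_0)$, so $Tf(Tg(u_b))=t$. Thus $d(a_0,\Mod(q_0))$ is at least the right-hand side of~\eqref{eq:images}, and by assumption it equals the left-hand side.
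\end{proof}

\section{Computing Distances in Polynomial Time}\label{sec:alg}

\noindent On a finite coalgebra, a formula denotes a nested fixpoint of a monotone nonexpansive map on a cube. Fixpoint iteration need not terminate on such a map, and a point that is almost fixed can be far from the nested fixpoint. We show that the nested fixpoint can nevertheless be found exactly if the map is piecewise affine.

\begin{defn}
A continuous map $[0,1]^n\to[0,1]$ is \emph{polyhedral of size~$\ell$} if at every point it agrees with one of finitely many affine functions whose coefficients are rationals of bit size at most~$\ell$. A map into $[0,1]^n$ is polyhedral of size~$\ell$ if all its components are.
\end{defn}

\noindent The number of affine pieces may be exponential, and they are not given to the algorithm.

\begin{thm}\label{thm:nested}
Given $n$ and~$\ell$, priorities for $1,\dots,n$, and an oracle that evaluates a monotone nonexpansive map $F\colon[0,1]^n\to[0,1]^n$, polyhedral of size~$\ell$, at rational points, one can compute $\fix\,F$ exactly in time polynomial in~$n$ and~$\ell$.
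\end{thm}

\noindent We rely on the following two results.

\begin{thm}[{\cite[Theorem~8]{Ope26}; see also \cite[Theorem~4.1]{Fea26}}]\label{thm:contraction}
Let $f\colon[0,1]^n\to[0,1]^n$ satisfy $\norm{f(x)-f(y)}\le(1-2^{-k})\norm{x-y}$ for all $x,y$. Given an oracle that evaluates~$f$ at rational points, a rational point within distance $2^{-j}$ of the fixpoint of~$f$ can be computed deterministically, in time polynomial in $n$, $k$, $j$ and the length of the oracle's answers.
\end{thm}

\begin{thm}[\cite{Ovc02}]\label{thm:maxmin}
A continuous piecewise affine function on a closed convex domain is a finite maximum of finite minima of those affine functions with which it agrees on sets with nonempty interior.
\end{thm}

\noindent Fix~$F$ as in Theorem~\ref{thm:nested}, and number the variables in order of decreasing priority. By Beki\'c's principle, $\fix\,F$ can be obtained by eliminating one variable at a time, from~$x_n$ to~$x_1$. Put $z_i=0$ if~$x_i$ is a least fixpoint variable, and $z_i=1$ otherwise. For $\eta\in(0,1]^n$, the \emph{discounted map}
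\[ F^\eta_i(x)=\frac{F_i(x)+\eta_iz_i}{1+\eta_i} \]
is a monotone contraction of the cube, with factor $1/(1+\min_i\eta_i)$. We denote its fixpoint by $x(\eta)$. The first step is a form of the vanishing discount principle of~\cite{AHM03}.

\begin{lem}\label{lem:limit}
We have $\fix\,F=\lim_{\eta_1\to0}\cdots\lim_{\eta_n\to0}x(\eta)$.
\end{lem}
\begin{proof}
Put $F^{(n)}=F$. Given a monotone nonexpansive $F^{(k)}\colon[0,1]^k\to[0,1]^k$ and $u\in[0,1]^{k-1}$, let $y_k(u)$ be the least or greatest fixpoint of $F^{(k)}_k(u,-)$, according to~$z_k$. Let $F^{(k-1)}(u)$ consist of the first $k-1$ components of $F^{(k)}(u,y_k(u))$. By duality we may assume $z_k=0$. The map~$y_k$ is monotone. It is also nonexpansive, since $\norm{u-u'}\le\epsilon$ implies that $y_k(u)\oplus\epsilon$ is a prefixpoint of $F^{(k)}_k(u',-)$. So $F^{(k-1)}$ is monotone and nonexpansive.

Let $x^{(k)}\in[0,1]^n$ be the fixpoint of~$F^{(k)}$ discounted by $\eta_1,\dots,\eta_k$, extended by successively applying $y_{k+1},\dots,y_n$. Then $x^{(n)}=x(\eta)$ and $x^{(0)}=\fix\,F$, so it suffices to show that $x^{(k)}\to x^{(k-1)}$ as $\eta_k\to0$.

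Let $(u,y)$ be the first~$k$ coordinates of~$x^{(k)}$. Since $y_k(u)$ is a prefixpoint of the monotone contraction $F^{(k)}_k(u,-)/(1+\eta_k)$, we have $y\le y_k(u)$. Every limit point $(\bar u,\bar y)$ thus satisfies $\bar y\le y_k(\bar u)$, as well as $\bar y=F^{(k)}_k(\bar u,\bar y)$. So $\bar y=y_k(\bar u)$, and then~$\bar u$ is the unique fixpoint of the discounted~$F^{(k-1)}$. Convergence follows by compactness.
\end{proof}

\noindent We next show that the discounts need only decrease geometrically. Call~$\eta$ \emph{$\theta$-separated} if $\eta_1\le\theta$ and $\eta_{i+1}\le\theta\eta_i$ for all $i<n$, and let $\clip$ denote componentwise truncation to $[0,1]$. We begin with affine maps on~$\mathbb R^n$.

\begin{lem}\label{lem:affine}
There is a polynomial~$p$ such that the following holds with $C=2^{p(n,\ell)}$. Let~$\Pi$ be a substochastic matrix and~$g$ a vector, with entries of bit size at most~$\ell$. Then there is $c\in[0,1]^n$, with rational entries of denominator at most~$C$, such that for all $\theta\le1/C$ and all $\theta$-separated~$\eta$, the solution $x\in\mathbb R^n$ of
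\begin{equation}\label{eq:affine}
  x_j=(\Pi x)_j+g_j+\eta_j(z_j-x_j)\qquad(j=1,\dots,n)
\end{equation}
satisfies $\norm{\clip(x)-c}\le C\theta$.
\end{lem}
\begin{proof}
In this proof, $O(-)$ hides factors of the form $2^{\mathrm{poly}(n,\ell)}$, and $1/\theta$ is assumed to exceed a sufficiently large bound of this form. Fix a coordinate~$i$, and discard all indices that are not reachable from~$i$ in the graph of~$\Pi$.

A \emph{recurrent class} is a minimal nonempty set of indices on which~$\Pi$ restricts to a stochastic matrix. Let~$E$ consist of the least index of each recurrent class, and let~$U$ be its complement. As~$U$ contains no recurrent class, $I-\Pi_{UU}$ is invertible. Define vectors~$h$ and~$w^r$, for $r\in E$, by
\[ h|_E=0,\quad h=\Pi h+g\text{ on }U;\qquad w^r|_E=\mathbf 1_{\{r\}},\quad w^r=\Pi w^r\text{ on }U. \]
Then $w^r_i$ is the probability that the chain started in~$i$ first meets~$E$ in~$r$. It is positive, since~$r$ is reachable from~$i$ and no path leaves a recurrent class. Let~$\pi^r$ be the stationary distribution of the class of~$r$, and put $\gamma_r=(\pi^r\cdot g)/\pi^r_r$. By Cramer's rule, all these data are rationals of polynomial bit size.

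Put $\xi=1+\norm x$. The vector $y=x-h-\sum_rx_rw^r$ vanishes on~$E$ and satisfies $y_j=(\Pi y)_j+\eta_j(z_j-x_j)$ on~$U$, so $y=O(\theta\xi)$. Next, multiplying~\eqref{eq:affine} by~$\pi^r$ gives $\sum_j\pi^r_j\eta_j(x_j-z_j)=\pi^r\cdot g$. All other indices~$j$ in the class of~$r$ have $\eta_j\le\theta\eta_r$, so $x_r=z_r+\gamma_r/\eta_r+O(\theta\xi)$. Together,
\begin{equation}\label{eq:expansion}
  x=h+\sum_{r\in E}(z_r+\gamma_r/\eta_r)\,w^r+O(\theta\xi).
\end{equation}
\begin{itemize}
\item If all $\gamma_r$ vanish, then~\eqref{eq:expansion} gives $\xi=O(1)+O(\theta\xi)$, hence $\xi=O(1)$. So we can take $c_i=\clip(h_i+\sum_rz_rw^r_i)$.
\item Otherwise, let~$s$ be the greatest index with $\gamma_s\ne0$. Multiplying~\eqref{eq:expansion} by~$\eta_s$ gives $\eta_sx=\gamma_sw^s+O(\theta)+O(\theta\eta_s\xi)$. Hence $\eta_s\xi=O(1)$, and $\eta_sx_i=\gamma_sw^s_i+O(\theta)$. Now $\gamma_sw^s_i$ is a nonzero rational of polynomial bit size, and $\eta_s\le\theta$. So~$x_i$ has the sign of~$\gamma_s$, and $|x_i|\ge1$. We take $c_i=1$ if $\gamma_s>0$, and $c_i=0$ otherwise.\qedhere
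\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Write each~$F_i$ as in Theorem~\ref{thm:maxmin}, and use this expression to extend it to~$\mathbb R^n$. Since~$F_i$ is monotone and nonexpansive, the linear coefficients of each affine function in the expression are nonnegative and sum to at most~$1$. Let~$\sigma$ range over choices of one of the minima for every~$i$, and~$\tau$ over choices of an affine function in each chosen minimum. Each pair $(\sigma,\tau)$ determines a system~\eqref{eq:affine}, with solution $x^{\sigma,\tau}(\eta)$.

Suppose that a monotone contraction is the pointwise maximum of finitely many monotone contractions, and that at each point one of them attains the maximum in all components. Then its fixpoint is a prefixpoint of all of them and a fixpoint of one, so it is the maximum of their fixpoints. The same holds for minima. Since $x(\eta)$ lies in the cube, we obtain
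\[ x(\eta)=\max_\sigma\min_\tau\,\clip(x^{\sigma,\tau}(\eta)). \]
By Lemma~\ref{lem:affine}, there is thus a vector~$c$, with entries of denominator at most~$C$, such that $\norm{x(\eta)-c}\le C\theta$ for all $\theta\le1/C$ and all $\theta$-separated~$\eta$. For every~$\theta$, the iterated limit in Lemma~\ref{lem:limit} can be taken through $\theta$-separated vectors. Therefore $c=\fix\,F$.

The algorithm is now as follows, assuming $C\ge2$. Put $\theta=1/(4C^3)$ and $\eta_i=\theta^i$. These numbers have polynomial bit size, and $F^\eta$ has contraction factor at most $1-\theta^n/2$. Compute $x(\eta)$ up to error~$\theta$ by Theorem~\ref{thm:contraction}. The result is within distance $(C+1)\theta<1/(2C^2)$ of $\fix\,F$. Distinct fractions with denominators at most~$C$ differ by at least $1/C^2$, so each entry of $\fix\,F$ is recovered by continued fraction expansion.
\end{proof}

\noindent We apply this to lax extensions, assuming fixed encodings of the elements of~$TX$ for finite~$X$.

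\begin{defn}
A family of encoded sets $\Theta\subseteq TY$, for finite sets~$Y$, is \emph{polyhedral} if for finite~$X$ and $s\in TX$, the map $R\mapsto\inf_{t\in\Theta}LR(s,t)$ on $[0,1]^{X\times Y}$ is polyhedral of size polynomial in the length of $(X,Y,s,\Theta)$, and can be evaluated exactly in polynomial time. We call~$L$ \emph{polyhedral} if the family of singletons, and hence that of explicitly listed finite sets, is polyhedral.
\end{defn}

\begin{thm}\label{thm:ptime}
Let~$L$ be polyhedral, and fix a polyhedral family of sets~$\Theta$. On finite coalgebras, the following are rational and can be computed exactly in polynomial time:
\begin{enumerate}
\item the behavioural distance $d(a,b)$;
\item the value of a given formula whose modalities come from the family;
\item if~$L$ preserves images, the distance $d(a,\Mod(q))$ for a given finite trim automaton whose transition sets come from the family.
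\end{enumerate}
\end{thm}
\begin{proof}
For the first claim, apply Theorem~\ref{thm:nested} to $R\mapsto LR\circ(\alpha\times\beta)$, with all priorities~$0$. For the second, the map~$F$ of Section~\ref{sec:logic} is monotone and nonexpansive. At each point, it agrees with an affine map obtained by choosing one piece for every subterm and state. Its coefficients are entries of the solution of a triangular linear system of polynomial size. So~$F$ is polyhedral of polynomial size and can be evaluated in polynomial time, and Theorem~\ref{thm:nested} applies. The third claim follows by Theorem~\ref{thm:main}.
\end{proof}

\begin{expl}\label{ex:poly}
We assume that all numerical data are rationals in binary.
\begin{enumerate}
\item If $\Theta\subseteq\dfun Y$ is a rational polytope, given by inequalities or by generators, then $\inf_{t\in\Theta}WR(s,t)$ is the value of a linear program with cost vector~$R$. Its affine pieces are given by vertices, which have polynomial bit size. So finite unions of such polytopes form a polyhedral family.
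\item Finite maxima and minima introduce no new pieces. Hence \emph{the bisimilarity distance of probabilistic automata, discounted or not, can be computed exactly in polynomial time}, and so can the corresponding simulation distance.
\item The same holds if transitions are closed under convex combinations. Indeed, for convex~$\Theta$ the function $s\mapsto\inf_{t\in\Theta}WR(s,t)$ is convex, and symmetrically, so the suprema in~$HW$ are attained at generators.
\end{enumerate}
\end{expl}

\noindent The two-valued \emph{probabilistic $\mu$-calculus}~\cite{CKP11} is interpreted over $T=M\times\dfun$, with~$M$ finite. Its formulae translate into alternating automata in which each $\Theta(v)$ is a Boolean combination of label tests and rational linear inequalities between probabilities of Boolean combinations of states.

\begin{cor}
The Kantorovich distance, discounted or not, from a finite labelled Markov chain to the class accepted by such an automaton is rational. It can be computed exactly in time polynomial in the size of the chain and exponential in the size of the automaton.
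\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:nondet}. Fixing the label and the truth values of all inequalities presents each $\delta(q)$ as a union of exponentially many sets defined by strict and non-strict linear inequalities, each of exponential size. The emptiness game has exponentially many states~$q$ and polynomially many priorities, and its one-step tests are linear programs. So fixpoint iteration trims the automaton in exponential time. After trimming, discard the empty sets and replace the others by their closures. This does not change the map~\eqref{eq:F}, since $WR(s,t)$ is continuous in~$t$. Conclude by Lemma~\ref{lem:images}, Theorem~\ref{thm:main}, Example~\ref{ex:poly} and Theorem~\ref{thm:ptime}.
\end{proof}

\noindent The problem subsumes satisfiability: $\phi$ is satisfiable iff any given chain is at distance~$0$ from the models of `with positive probability, the next state satisfies~$\phi$'. We conclude by showing that preservation of images cannot be dropped from Theorem~\ref{thm:ptime}.

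\begin{thm}
There are a polyhedral nonexpansive lax extension of a finitary functor and a regular class~$K$ such that, for every $\epsilon<\frac12$, no algorithm approximates $d(a,K)$ on finite coalgebras up to error~$\epsilon$.
\end{thm}
\begin{proof}
Let~$\Sigma$ have two letters, and put $T=T_1+T_2$ where $T_1X=\{0,1\}\times(\dfun_\omega X)^\Sigma$ and $T_2X=\Sigma\times X+\{*\}$. Writing~$\hat y$ for the Dirac distribution at~$y$, define
\begin{align*}
LR((o,\mu),(o',\mu'))&=\textstyle\max(|o-o'|,\max_{l\in\Sigma}WR(\mu_l,\mu'_l)),\\
LR((o,\mu),(l,y))&=WR(\mu_l,\hat y),\qquad LR((o,\mu),*)=o,\\
LR((l,x),(l,y))&=WR(\hat x,\hat y),\qquad\ LR(*,*)=0,
\end{align*}
and let all other values be~$1$. Axioms (L1), (L3), (L4) and polyhedrality are inherited from~$W$. For~(L2), a step from~$T_2$ to~$T_1$ costs~$1$, as does a step within~$T_2$ between different letters or between a letter and~$*$. All remaining cases follow from~(L2) for~$W$ and the triangle inequality for~$o$.

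Let $K=\Mod(q)$, where~$q$ is the only state, has priority~$1$, and $\delta(q)=T_2\{q\}$. Runs have no infinite paths, so each node~$b$ spells a finite word, and all words arise. A finite $T_1$-coalgebra is a probabilistic finite word automaton, where we read $o=1$ as rejection. By induction on the word, $d(a,b)$ is the probability that~$a$ rejects the word spelt by~$b$. So $1-d(a,K)$ is the supremum of the acceptance probabilities of~$a$. For every fixed $0<\zeta<\frac12$, it is undecidable whether this supremum exceeds $1-\zeta$ or is at most~$\zeta$, given that one of the two holds~\cite{MHC03}; coding letters in binary reduces the alphabet to~$\Sigma$. Choosing $\zeta<\frac12-\epsilon$ proves the claim.
\end{proof}

\section{Conclusions}

We have shown that the quantitative Moss modalities of an image-preserving lax extension, together with fixpoints, define the distance to every regular specification. The truth value of an automaton thus has a direct meaning: it is the least margin by which the system has to be changed in order to be accepted. For polyhedral lax extensions, this margin, the distance between states, and the values of all other formulae can be computed exactly in polynomial time.

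Some questions remain open. We measure the distance to all models, and the coin example shows that the distance to the finite models can differ; we have no generic description of the latter. Our algorithm does not cover lax extensions that fail to be piecewise affine. Moreover, it inherits its running time from the contraction algorithm, and we make no claim about its practicality.

\end{document}
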